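\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\vf}{\varphi}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Inflation and the Callan-Symanzik Equation\\ Beyond All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Hamilton-Jacobi computation of the inflationary power spectrum and
spectral index to all orders in slow-roll, with an error bound that is uniform in
the order. If the slow-roll parameters are analytic and of size $1/d$ within $d$
e-folds of horizon crossing, the series truncated near order $2d$ is accurate to
$O(d^{3/2}e^{-2d})$, and the exponent is optimal. The series itself diverges
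factorially in generic models, at a rate that we determine. Its leading divergence
is an infrared effect, carried by a single term of the gradient expansion. Treating
this term exactly reduces the error to $O(d^{3/2}e^{-3d})$.
\end{abstract}

\section{Introduction}

Single field inflation predicts a nearly scale invariant spectrum of density
perturbations, and the departures from scale invariance are computed in the
slow-roll expansion. Larsen and McNees organized this computation as a
renormalization problem \cite{LM}. They cut spacetime off at a late time, removed
the infrared divergences of the Hamilton-Jacobi (H-J) functional, and derived a
Callan-Symanzik equation. At first order in slow-roll it gives:
\begin{equation}\label{LMformula}
 n_s = 1-\beta^2-2\gamma
\end{equation}
where $\beta$ is the $\beta$-function of the inflaton and $\gamma=\partial_\vf\beta$.
They suggested that this interpretation should extend to all orders.

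In this paper we determine what the all-orders version of \eqref{LMformula} says
about the true spectrum. Suppose the slow-roll parameters are analytic and of size
$1/d$ within $d$ e-folds of horizon crossing. We prove that dropping the terms of
order $K$ and higher makes an error of at most $C(K+1)!/(2d)^K$, with one constant
$C$ for all $K$. The best truncation is then accurate to $e^{-2d}$, up to a power of
$d$, and no formula based on data at horizon crossing can do better under our
assumptions. We also show that the series generically diverges, with exactly the
growth rate that this bound allows. The leading divergence is that of one explicit
double integral over the evolution outside the horizon. This gives the large order
behavior in closed form for monomial models, and it gives a formula for $n_s$ whose
error is exponentially smaller than the limit $e^{-2d}$ of the slow-roll expansion.

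Our main tool is the late time cut-off of \cite{LM}. At any finite value of the
cut-off the spectrum is an analytic function of the slow-roll counting parameter.
As the cut-off is removed the radius of analyticity shrinks, while the dependence on
the cut-off dies off exponentially. The competition between these two effects fixes
the large order behavior.

The individual terms of the series are well understood. The first corrections to the
amplitude were found in \cite{SL,SG} and the third order ones in \cite{CGS,AR}.
Recently Giar\`e gave explicit expressions at any finite order, and evaluated them
through tenth order \cite{Giare}. The holographic approach was developed further in
\cite{LM2}, and McFadden obtained the second order spectrum from conformal
perturbation theory \cite{McF}. All of these are results at fixed order. What is
known about convergence concerns the terms \emph{linear} in the slow-roll parameters
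and their derivatives. Stewart found their generating function \cite{Stewart}, and
Motohashi and Hu drew from it a convergence criterion in which the number $2$
already appears \cite{MH}. Error bounds are available for the uniform approximation
\cite{Habib}, which is a different scheme. We are not aware of an earlier bound on
the full nonlinear series that is uniform in the order, or of a determination of its
large order behavior. The nonlinear terms matter for this question: in monomial
models they dominate at large order.

Our results concern linearized fluctuations. For realistic values of $d$ the
exponentially small terms lie far below loop corrections, so their interest is in
the structure of the theory. The constants in our estimates depend on a single bound
on the background, but we have not evaluated them numerically.

Section \ref{sec:HJ} derives an exact expression for the spectrum. Section
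\ref{sec:IR} begins with an example, states the main result, and reduces it to
estimates on the cut-off dependence. These estimates are proved in section
\ref{sec:fluct}. Section \ref{sec:large} treats large orders, and section
\ref{sec:RG} returns to the Callan-Symanzik equation and the spectral index. Two
computations needed in section \ref{sec:large} are given in the appendices.

\section{Hamilton-Jacobi Theory}\label{sec:HJ}

We first put the standard linear theory in a form that separates the evolution
before horizon crossing from the evolution after it.

\subsection{The Quadratic Kernel}

We set $8\pi G=1$ and consider a flat FRW background driven by a monotonic scalar
field $\vf$. The zero-derivative part of the H-J functional is $U(\vf)=-2H$. As in
\cite{LM} it defines:
\begin{equation}
 \beta=\frac{\dd\vf}{\dd\ln a}=-2\,\frac{\partial_\vf U}{U},\qquad
 \gamma=\partial_\vf\beta,\qquad \eps=\tfrac12\beta^2
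\end{equation}
These definitions are exact. The first two Hubble flow parameters are $\eps$ and
$2\gamma$. Choose a reference slice $a=a_*$ near horizon crossing and let
$u=\ln(a_*/a)$, so that the past is $u>0$. A prime denotes $\dd/\dd u$, and
$\eps'=-2\gamma\eps$. We write:
\begin{equation}
 x=\frac{k}{aH},\qquad \xi=x(0),\qquad m=a^3H\beta^2,\qquad p=3-\eps+2\gamma
\end{equation}
so that $x'=(1-\eps)x$ and $m'=-pm$.

The curvature perturbation has the action
$\frac12\int\dd\tau\,\dd^3\vec x\;a^2\beta^2[(\partial_\tau\RR)^2-(\vec\partial\RR)^2]$
\cite{Maldacena}. Its modes obey $\RR''-p\RR'+x^2\RR=0$, and the conjugate momentum
is $-m\RR'$. The quadratic H-J functional therefore has the kernel $-my$, where
$y=\RR'/\RR$, and the H-J equation reads:
\begin{equation}\label{HJ}
 y'=p\,y-y^2-x^2
\end{equation}
Let $y_\pm$ be the solutions with $y_\pm/x\to\pm i$ as $u\to+\infty$. The
Bunch-Davies mode corresponds to $y_+$, and for real $k$ we have $y_-=\bar y_+$.
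Canonical normalization of the mode gives:
\begin{equation}\label{norm}
 |\RR|^2=\frac{i}{m\,(y_+-y_-)}
\end{equation}

\subsection{The Spectrum on a Late Slice}

The spectrum is measured on a final slice $u=u_f<0$. To transport the mode there we
introduce the solution of:
\begin{equation}\label{AB}
 A'=-x^2B,\qquad B'=A-pB,\qquad (A,B)(u_f)=(1,0)
\end{equation}
The mode equation implies that $\RR A-\RR'B$ is constant, so
$\RR(u_f)=\RR\,(A-y_+B)$ at any $u$. With \eqref{norm} the power spectrum
$\PP=k^3|\RR(u_f)|^2/2\pi^2$ becomes:
\begin{equation}\label{exact}
 \PP=\frac{H^2}{4\pi^2\beta^2}\,e^{W},\qquad
 e^{W}=2i\xi^3\,\frac{(A-y_+B)(A-y_-B)}{y_+-y_-}
\end{equation}
where everything is evaluated at $u=0$. In the de~Sitter limit $\eps=\gamma=0$, with
$u_f\to-\infty$, the ingredients are:
\begin{equation}\label{dS}
 A^0=\frac{\sin x}{x},\qquad B^0=\frac{\sin x-x\cos x}{x^3},\qquad
 y^0_\pm=\frac{x^2}{1\mp ix}
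\end{equation}
and $W=0$ for every $\xi$. Thus $W$ contains all the slow-roll corrections.

The integral form of \eqref{AB} is:
\begin{equation}\label{volterra}
 A(u)=1-\int_{u_f}^u x^2B,\qquad B(u)=m(u)\int_{u_f}^u \frac{A}{m}
\end{equation}
Iteration gives the gradient expansion $A=1-x^2c+O(k^4)$, $B=b+O(k^2)$, where:
\begin{equation}\label{bc}
 b'+pb=1,\qquad (x^2c)'=x^2b,\qquad b(u_f)=c(u_f)=0
\end{equation}
The function $1/b$ solves \eqref{HJ} at $k=0$, on the branch $y\simeq3$ that
describes the decaying mode. In conformal time:
\begin{equation}\label{cint}
 c=(aH)^2\int_\tau^{\tau_f}\dd\tau_1\,(a\beta)^2(\tau_1)
   \int_{\tau_1}^{\tau_f}\frac{\dd\tau_2}{(a\beta)^2(\tau_2)}
\end{equation}
This integral is familiar from studies of superhorizon evolution \cite{Leach}.

For tensor modes one sets $\gamma=0$ in $p$, drops $\beta$ from $m$ and from
\eqref{cint}, and replaces the prefactor in \eqref{exact} by $2H^2/\pi^2$. The proof
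of our main result treats $\eps$ and $\gamma$ as independent functions, so it covers
this case too.

\section{Infrared Sensitivity and its Interpretation}\label{sec:IR}

\subsection{A Simple Example}

Take $\beta=-4/\vf$, which corresponds to an asymptotically quartic potential. Then
$\eps=2\gamma=1/(N+u)$, where $N=\vf_*^2/8$ is roughly the number of e-folds that
remain. In this model $p=3$ and $x=\xi e^u/(1+u/N)$, so \eqref{bc} gives:
\begin{equation}
 c(0)=\frac13\int_{u_f}^0\dd u\;\frac{e^{2u}\,\big(1-e^{-3(u-u_f)}\big)}{(1+u/N)^2}
\end{equation}
The slow-roll series is obtained by expanding in $1/N$ and then sending
$u_f\to-\infty$. Its $n$th term is:
\begin{equation}
 c_n=\frac{(n+1)!}{6\,(2N)^n}
\end{equation}
This term comes from $-u\simeq n/2$, so high orders probe late times. The terms start
to grow at $n\simeq2N$, when they reach the end of inflation. The smallest term is
of order $e^{-2N}$ up to a power of $N$, which is also the size of $k^2/(aH)^2$ on
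the final slice. We will show that the full spectrum inherits this behavior from $c$.

\subsection{The General Case}\label{sec:main}

Fix $M\ge1$. We consider backgrounds with the following properties:
\begin{itemize}
\item[(a)] $\eps$ and $\gamma$ are holomorphic on the disc $|u|\le d$, and
 $|\eps|,|\gamma|\le M/d$ there.
\item[(b)] The same is true on the half-strip $\Re u\ge0$, $|\Im u|\le2$.
\item[(c)] The final slice has $u_f\le-d$, and $b(-d),\,c(-d)\le M$.
\end{itemize}
Condition (a) is the slow-roll condition, and (b) allows the vacuum to be selected in
complex time. Condition (c) says that the late evolution does not amplify gradient
terms by a large factor. It requires neither slow-roll nor analyticity for $u<-d$.
Our estimates are uniform in $u_f$, so the limit $u_f\to-\infty$ is included.

Slow-roll orders are counted by powers of $\lambda$ in the family:
\begin{equation}\label{family}
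 \eps_\lambda(u)=\lambda\,\eps(\lambda u),\qquad
 \gamma_\lambda(u)=\lambda\,\gamma(\lambda u)
\end{equation}
at fixed $\xi$. A $j$th derivative of $\eps$ or $\gamma$ then has order $j+1$, as in
the Hubble flow expansion. For a quantity $Q$ we write $Q_n$ for the term of order
$n$, evaluated at $\lambda=1$. We say that $Q$ has \emph{rate} $\sigma$ if, for all
$n,K\ge0$:
\begin{equation}\label{rate}
 |Q_n|\le C\,\frac{n!}{(\sigma d)^n},\qquad
 \Big|Q-\sum_{n<K}Q_n\Big|\le C\,\frac{(K+1)!}{(\sigma d)^K}
\end{equation}
Here and through section \ref{sec:fluct}, $C$ and the constants in $O(\cdot)$ depend
only on $M$ and $\sigma$. By Stirling's formula, the choice
$K=\lfloor\sigma d\rfloor$ makes the error $O(d^{3/2}e^{-\sigma d})$.

\medskip\noindent
\textbf{Main result.} \emph{There is a $d_0$, depending only on $M$, with the
following property. If \textup{(a)--(c)} hold and $d\ge d_0$ then, uniformly in the
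complex disc $|\xi-1|\le1/25$:}
\begin{itemize}
\item[(I)] \emph{$W$ and $c(0)$ have rate $2$.}
\item[(II)] \emph{$W+2\xi^2c(0)$ has rate $3$.}
\item[(III)] \emph{$y_\pm(0)$ have rate $\sigma$ for every $\sigma>0$.}
\end{itemize}
\emph{The bounds on the terms $Q_n$ need only \textup{(a)}. They hold for every
$d>0$, and also for complex-valued $\eps$ and $\gamma$.}
\medskip

Statement (I) controls the slow-roll expansion, and (II) identifies its leading
divergence. Statement (III) shows that all growth of the type
$n!/(\mathrm{const})^n$ originates outside the horizon. If $A$ and $B$ are computed
from the convergent iteration of \eqref{volterra}, and only $y_\pm$ are expanded, the
error in \eqref{exact} can be made to decay faster than any given power of $e^{-d}$.

\subsection{From Cut-off Dependence to Large Orders}\label{sec:sum}

The proof rests on the following observation. It is an elementary variant, with
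shrinking discs in place of sectors, of the principle that exponentially small
differences imply factorial bounds \cite{Sibuya}.

Suppose that for each real $L\ge L_0$ we have a function $Q^L(\lambda)$, holomorphic
and bounded by $C$ on $|\lambda|\le d/L$. Suppose also that:
\begin{align}
 |Q^{L'}(\lambda)-Q^L(\lambda)|&\le Ce^{-\sigma L}
 \qquad\text{for } L\le L'\le L+1,\quad |\lambda|\le d/L' \label{step}\\
 |Q-Q^d(1)|&\le Ce^{-\sigma d} \label{last}
\end{align}
where \eqref{last} presumes $d\ge L_0$. Then the Taylor coefficients of $Q^L$
converge as $L\to\infty$, and their limits $Q_n$ satisfy \eqref{rate}.

To see this, choose $L_1\in[L_0,L_0+1)$ with $d-L_1$ an integer, and let $L$ run over
$L_1,L_1+1,\ldots$. Put $G^{L_1}=Q^{L_1}$, and $G^L=Q^L-Q^{L-1}$ for $L>L_1$. Then
$|G^L|\le Ce^{-\sigma L}$ on $|\lambda|\le d/L$, and Cauchy's inequality bounds the
Taylor coefficients by $|G^L_n|\le Ce^{-\sigma L}(L/d)^n$. We have
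$Q_n=\sum_LG_n^L$, and:
\begin{equation}\label{gammasum}
 \sum_L e^{-\sigma L}L^n\le e^{\sigma}\int_0^\infty e^{-\sigma s}s^n\,\dd s
 =\frac{e^\sigma\, n!}{\sigma^{n+1}}
\end{equation}
This proves the first bound in \eqref{rate}, without using \eqref{last}. For the
second we write:
\begin{equation}\label{split}
 Q-\sum_{n<K}Q_n=\big(Q-Q^d(1)\big)
 +\sum_{L\le d}\Big(G^L(1)-\sum_{n<K}G^L_n\Big)-\sum_{L>d}\sum_{n<K}G^L_n
\end{equation}
For $L\le d$, apply the maximum principle to
$\lambda^{-K}(G^L-\sum_{n<K}G_n^L\lambda^n)$ on the disc of radius $d/L\ge1$. It
bounds the $L$th summand by $C(K+1)e^{-\sigma L}(L/d)^K$. For $L>d$ the same bound
follows from $(L/d)^n\le(L/d)^K$. We sum over $L$ with \eqref{gammasum}. The first
term in \eqref{split} is covered by \eqref{last}, because
$e^{-\sigma d}\le K!/(\sigma d)^K$. This proves \eqref{rate}.

\section{Fluctuations and the Power Spectrum}\label{sec:fluct}

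\subsection{Introduction}

We now construct the cut-off quantities and verify \eqref{step} and \eqref{last}.
The only property of the family \eqref{family} that enters the estimates is this
consequence of (a), valid for $L\ge1$:
\begin{equation}\label{window}
 \eps_\lambda,\gamma_\lambda\ \text{are holomorphic and}\
 |\eps_\lambda|,|\gamma_\lambda|\le M/L
 \qquad\text{for } |\lambda|\le d/L,\quad |u|\le L
\end{equation}
We drop the subscript $\lambda$ and put $x=\xi\exp\int_0^u(1-\eps)$. Let
$A^L,B^L,b^L,c^L$ be the solutions of \eqref{AB} and \eqref{bc} with $u_f=-L$. The
kernels $y_\pm^L$ are defined in section \ref{sec:inside}, and $W^L$ is then given by
\eqref{exact}. Throughout we take $L\ge L_0$, with $L_0$ large and depending only on
$M$. We can then set $d_0=L_0$.

Each cut-off quantity must be compared with two others: the one with cut-off
$L'\in[L,L+1]$ and, when $L=d$ and $\lambda=1$, the physical one. We treat the two
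cases together. A symbol without superscript denotes either of them.

\subsection{Outside the Horizon}\label{sec:outside}

The integrals of $|\eps|$ and $|\gamma|$ over $[-L,0]$ are at most $M$. Hence for
$-L\le v\le u\le0$:
\begin{equation}
 |x(u)|\le Ce^u,\qquad \Big|\exp\Big(-\int_v^up\Big)\Big|\le Ce^{-3(u-v)}
\end{equation}
In particular $b^L$ and $c^L(0)$ are bounded. For any solution of the differential
equations \eqref{AB}, let $\hat A(u)$ be the maximum of $|A|$ on $[v,u]$.
Integrating the two equations gives:
\begin{align}
 |B(u)|&\le Ce^{-3(u-v)}|B(v)|+C\hat A(u)\\
 \hat A(u)&\le|A(v)|+Ce^{2v}|B(v)|+C\int_v^ue^{2w}\hat A(w)\,\dd w
\end{align}
Gronwall's inequality then yields:
\begin{equation}\label{transfer}
 |A(0)|+|B(0)|\le C\big(|A(v)|+e^{2v}|B(v)|\big)
\end{equation}
By Duhamel's formula, adding sources $(j_A,j_B)$ to the equations changes the
solution at $u=0$ by at most $C\int_{-L}^0(|j_A|+e^{2v}|j_B|)\,\dd v$.

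First we compare $(A^L,B^L)$ with the de~Sitter solution \eqref{dS}, evaluated at
$\xi e^u$. The difference has initial data $(O(e^{-2L}),O(1))$. Its sources are
$j_A=(\xi^2e^{2u}-x^2)B^0=O(|u|e^{2u}/L)$ and $j_B=(3-p)B^0=O(1/L)$. Therefore:
\begin{equation}\label{closeAB}
 (A^L,B^L)=(A^0,B^0)+O(1/L)\qquad\text{at } u=0
\end{equation}

Next we move the cut-off. Both comparison solutions enter the interval $[-L,0]$ with:
\begin{equation}\label{entry}
 A=1-x^2c+O(e^{-4L}),\qquad B=b+O(e^{-2L}),\qquad b,c=O(1)
 \qquad\text{at } u=-L
\end{equation}
For the cut-off $L'$ this follows by iterating \eqref{volterra} on an interval of
length at most one, where $x^2=O(e^{-2L})$. For the physical solution, write
\eqref{volterra} as $A=1-\mathcal{K}A$. The operator $\mathcal{K}/\xi^2$ has a
positive kernel, and $\mathcal{K}1=x^2c$ has increasing modulus. So the norm of
$\mathcal{K}$ on bounded functions on $[u_f,-d]$ is $|x^2c|(-d)$, which is
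$O(e^{-2d})$ by (c). Together with $|B-b|\le b\sup|A-1|$ this gives \eqref{entry}.

To propagate these data we introduce:
\begin{equation}
 g(u)=\exp\Big(-\int_{-L}^up\Big)=O(e^{-3(u+L)}),\qquad
 h(u)=\int_u^0x^2g=O(e^{-3L-u})
\end{equation}
The pair $(h,g)$ solves \eqref{AB} with the sources $(0,-h)$, and it is $O(e^{-3L})$
at $u=0$. Since $\int_{-L}^0e^{2v}|h|\,\dd v=O(e^{-3L})$, the source-free solution
with initial data $(h(-L),1)$ is also $O(e^{-3L})$ at $u=0$. Now we write
\eqref{entry} as:
\begin{equation}
 (A,B)(-L)=(1-\Delta)\,(1,0)+b(-L)\,\big(h(-L),1\big)
 +\big(O(e^{-4L}),O(e^{-2L})\big)
\end{equation}
where $\Delta=(x^2c+bh)(-L)=O(e^{-2L})$. By \eqref{transfer} we conclude that:
\begin{equation}\label{rescale}
 (A,B)=(1-\Delta)\,(A^L,B^L)+O(e^{-3L})\qquad\text{at } u=0
\end{equation}
Moreover \eqref{bc} gives $b-b^L=b(-L)\,g$ on $[-L,0]$. Multiplying by $x^2$ and
integrating, we find:
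\begin{equation}\label{Delta}
 \Delta=\xi^2\big(c(0)-c^L(0)\big)
\end{equation}
To leading order, then, moving the cut-off only rescales the solution, and the
rescaling is the change in $c$.

\subsection{Inside the Horizon}\label{sec:inside}

Put $X=-ix$ and $y=y^0+\delta$, where $y^0=-X^2/(1+X)$ is the de~Sitter kernel
$y_+^0$ evaluated on the actual $x(u)$. It obeys
$X\partial_Xy^0=3y^0-(y^0)^2+X^2$. The H-J equation \eqref{HJ} becomes
$\delta'=D\delta-\delta^2+j$, with:
\begin{equation}
 D=(p-3)+2X+2+\frac{1-X}{1+X},\qquad j=(p-3)\,y^0+\eps\,X\partial_Xy^0
\end{equation}
We solve it along complex paths on which it is damped, as in Liouville-Green theory
\cite{Olver}. The path $\Gamma_v$ starts at a real point $v\ge0$, runs straight to
$v+(1+i)\pi/2$, and continues horizontally to the right. Suppose that on the part of
the path in question:
\begin{equation}\label{cone}
 |X|\ge\tfrac12,\qquad \big|\arg X-\Im u+\tfrac\pi2\big|\le\tfrac1{10},\qquad
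 |\eps|,|\gamma|\le\kappa\le\tfrac1{10}
\end{equation}
The unit tangent $\omega$ is $e^{i\pi/4}$ or $1$, and on both segments
$|\arg(\omega X)|<\pi/3$. Also $\Re X\ge-|X|/10$, which gives
$|1+X|^2\ge0.9\,(1+|X|^2)$ and $|1-X|^2\le1.1\,(1+|X|^2)$. It follows that:
\begin{equation}
 \Re(\omega D)\ge|X|+\sqrt2-\sqrt{11/9}-3\kappa\ge|X|,\qquad |j|\le C\kappa|X|
\end{equation}
Let $\ell$ be the arc length. Solutions in the disc $|\delta|\le1/8$ then obey:
\begin{equation}\label{damp}
 \frac{\dd|\delta|}{\dd\ell}\ge|X|\Big(\frac{|\delta|}{2}-C\kappa\Big),\qquad
 \frac{\dd|\delta_1-\delta_2|}{\dd\ell}\ge\frac{|X|}{2}\,|\delta_1-\delta_2|
\end{equation}
We integrate towards decreasing $\ell$. For small $\kappa$ the first inequality shows
that a solution which starts at $\delta=0$ reaches the real axis, with
$|\delta|\le2C\kappa<1/8$ all the way. The second shows that any two such solutions
approach each other.

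We define $y_+^L$ by $\delta=0$ at the point of $\Gamma_0$ with $\Re u=\sqrt L$. Up
to that point $|\int_0^u\eps|\le2M/\sqrt L$, and $|\arg\xi|<1/20$. For large $L$,
then, \eqref{cone} holds with $\kappa=M/L$, and $|X|\ge\frac12e^{\Re u}$. So
$y_+^L(0)$ is holomorphic in $\lambda$ and $\xi$, and \eqref{damp} gives:
\begin{equation}\label{closey}
 y^L_+=y^0_++O(1/L),\qquad
 |y_+-y_+^L|\le C\exp\big(-\tfrac14e^{\sqrt L}\big)\qquad\text{at } u=0
\end{equation}
where $y_+$ is the solution with cut-off $L'$.

The second estimate also holds for the physical $y_+$, once we know that it has
$|\delta|\le1/8$ on $\Gamma_0$. For $\lambda=1$ the function $\eps$ is real on the
real axis. By (b), on the whole region $\Re u\ge0$, $0\le\Im u\le\pi/2$ we therefore
have $|\Im\int_0^u\eps|\le\pi M/2d$ and $|X|\ge\frac12e^{\Re u/2}$. Thus \eqref{cone}
holds on every $\Gamma_v$, out to infinity. Start solutions with $\delta=0$ further
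and further out on the line $\Im u=\pi/2$. By \eqref{damp} they converge, uniformly
in $\xi$, to a solution with $|\delta|\le1/8$ on every $\Gamma_v$. On the real axis
this solution is $ix+O(1)$, so it is $y_+$. The construction also continues $y_+$
holomorphically to complex $\xi$.

The argument for $y_-$ is the same, with $X=ix$ and the reflected paths.

\subsection{Removing the Cut-off}

By \eqref{closeAB} and \eqref{closey}, the four functions in \eqref{exact} are within
$O(1/L)$ of their de~Sitter values. At those values $e^W=1$, and
$y_+-y_-=2i\xi^3/(1+\xi^2)$ is bounded away from zero. Hence the principal logarithm
$W^L$ is holomorphic and bounded, and it is a Lipschitz function of its four
arguments. Since $e^W$ is quadratic in $(A,B)$, equations \eqref{rescale},
\eqref{Delta} and \eqref{closey} give:
\begin{equation}\label{key}
 W-W^L=-2\xi^2\big(c(0)-c^L(0)\big)+O(e^{-3L}),\qquad c(0)-c^L(0)=O(e^{-2L})
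\end{equation}
These are the hypotheses \eqref{step} and \eqref{last}, with $\sigma=2$ for $W$ and
$c(0)$, and with $\sigma=3$ for $W+2\xi^2c(0)$. By \eqref{closey} they hold for
$y_\pm(0)$ with any $\sigma$. Conditions (b) and (c), and the reality of the
background, were used only for \eqref{last}.

It remains to identify the limiting coefficients. The $n$th Taylor coefficient of
$W^L$ is a polynomial of slow-roll order $n$ in $\eps$, $\gamma$ and their
derivatives at $u=0$, with coefficients that depend only on $L$ and $\xi$. It
converges for all values of its arguments, because polynomial backgrounds satisfy
(a). So $W_n$ is a universal polynomial of the same kind, and likewise for $c$ and
$y_\pm$. For $0<\lambda\le1$ the background \eqref{family} satisfies (a) and (b) with
$d/\lambda$ in place of $d$. By \eqref{rate}, $\sum\lambda^nW_n$ is then the
asymptotic expansion of the true $W$ as $\lambda\to0$, for any final slices obeying
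(c). Asymptotic expansions are unique, so the $W_n$ are the usual slow-roll terms.
This completes the proof of the main result.

For orientation, $W_0=0$ and the first order term is \cite{SL}:
\begin{equation}\label{Wone}
 W_1=-2\eps-2(\eps+\gamma)\big(\gamma_{\rm E}+\ln2\xi-2\big)
\end{equation}
where $\gamma_{\rm E}$ is Euler's constant. The terms $c_n$ are elementary. At each
order in $\lambda$, the equations \eqref{bc} have a unique solution that is
polynomial in $u$. The cut-off solution differs from it on $[-L,0]$ by at most
$e^{-2(u+L)}$ times a power of $L$. The limits are therefore given by:
\begin{equation}\label{rec}
 3b_n=-b_{n-1}'+(\eps-2\gamma)\,b_{n-1},\qquad
 2c_n=-c_{n-1}'+2\eps\,c_{n-1}+b_n
\end{equation}
with $b_0=1/3$ and $c_0=1/6$, evaluated at $u=0$.

\subsection{Comments on Optimality}

The exponent in (I) cannot be improved by resumming the series. Take any background
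obeying (a) and (b), and continue it from $u=-d$ to $u_f=-\infty$ in two ways, with
$\beta$ continuous. If $\gamma=0$ for $u<-d$, then
$(b,c)(-d)=(\frac13,\frac16)+O(1/d)$. If instead $\gamma=-\frac12$, then
$(b,c)(-d)=(\frac12,\frac14)+O(1/d)$. Both continuations satisfy (c).

At $\xi=1$ we have $x(-d)\ge e^{-d}$ and $h(-d)>0$. The two values of $\Delta$
therefore differ by at least $(\frac1{12}-O(1/d))\,e^{-2d}$. By \eqref{key}, the two
values of $W$ differ by at least $e^{-2d}/7$ when $d$ is large. The two backgrounds
agree for all $u>-d$, so no formula built from that part of the history can be
accurate to $o(e^{-2d})$ for both. Truncation at $K=\lfloor2d\rfloor$ comes within a
factor $O(d^{3/2})$ of this limit.

\section{The Series at Large Order}\label{sec:large}

Statement (II) implies that, for every $d$ allowed by (a):
\begin{equation}\label{reduce}
 W_n=-2\xi^2c_n+O\Big(\frac{n!}{(3d)^n}\Big)
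\end{equation}
The large order problem is thus reduced to the recursion \eqref{rec}. In this section
the constants may depend on the model.

\subsection{Generic Models}

Let $\hat\gamma(u)$ be real analytic at $u=0$ with finite radius of convergence
$d_*$, and let $\eps_*>0$. Consider the backgrounds:
\begin{equation}\label{tfamily}
 \gamma=t\,\hat\gamma(u),\qquad
 \eps=t\,\eps_*\exp\Big(-2t\int_0^u\hat\gamma\Big)
\end{equation}
Each $t>0$ defines a $\beta$-function. Any analytic model in which $\gamma(u)$ is not
entire is the member $t=1$ of such a family. We claim that:
\begin{equation}\label{generic}
 \limsup_{n\to\infty}\Big|\frac{W_n}{n!}\Big|^{1/n}=\frac1{2d_*}
\end{equation}
for all $t$ outside a set of zero logarithmic capacity, and so for almost every
$t>0$. In this sense the slow-roll series is generically divergent.

The proof uses potential theory, in the manner of P\'erez-Marco's divergence theorems
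in dynamics \cite{PM}. Let $f_n$ be subharmonic on $\mathbb{C}$ and locally uniformly
bounded above, and let $f=\limsup f_n$. The constant $-\infty$ counts as subharmonic.
We need three standard facts \cite{Ransford}. The upper semicontinuous regularization
$f^*\ge f$ is subharmonic, and it equals $f$ outside a set of zero capacity. If
$f\le f_*$ everywhere, for a constant $f_*$, then
$\limsup_n\max_{|t|\le1}f_n\le f_*$. A subharmonic function that is bounded above on
$\mathbb{C}$ is constant.

By \eqref{rec}, $c_n$ is a polynomial in $t$, so $f_n(t)=\frac1n\ln|c_n(t)/n!|$ is
subharmonic. For each $d<d_*$, condition (a) holds with $M$ locally bounded in
complex $t$. By (I) the $f_n$ are locally uniformly bounded above, and
$f\le-\ln2d_*$. Hence $f^*$ is a constant $f_*\le-\ln2d_*$. The second fact and
Cauchy's inequality give $\limsup\frac1n\ln|\partial_tc_n(0)/n!|\le f_*$. On the other
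hand, linearizing \eqref{rec} gives, for $n\ge2$:
\begin{equation}\label{linear}
 \partial_tc_n\big|_{t=0}=\frac23\,(-1)^n\big(2^{-n}-3^{-n}\big)\,
 \hat\gamma^{(n-1)}(0)
\end{equation}
The Cauchy-Hadamard formula now implies $f_*\ge-\ln2d_*$. So $f=-\ln2d_*$ outside a
set of zero capacity. Choosing $d>2d_*/3$ in \eqref{reduce} proves \eqref{generic}.

Equation \eqref{linear} also provides a check. In \cite{Stewart} the part of $W_n$
linear in $\gamma$ is found to be $2(-1)^{n}\gamma^{(n-1)}$ times the coefficient of
$s^n$ in:
\begin{equation}
 (2\xi)^s\cos\Big(\frac{\pi s}2\Big)\frac{\Gamma(2-s)}{1+s}
\end{equation}
The nearest pole is at $s=2$, so this coefficient approaches $-\frac23\xi^22^{-n}$.
The result agrees with \eqref{reduce} and \eqref{linear}, including the sign and the
normalization.

\subsection{Monomial and Plateau Models}

For the standard classes of $\beta$-functions \cite{Binetruy} we can say more. The
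monomial models have $\beta=-4\alpha/\vf$ with $\alpha>0$, and
$V\sim\vf^{4\alpha}$. With $N=\vf_*^2/8\alpha$ they give:
\begin{equation}
 \eps=\frac{\alpha}{N+u},\qquad 2\gamma=\frac1{N+u}
\end{equation}
Conditions (a) and (b) hold with $d=qN$ for any $q<1$, and $M$ depends only on $q$
and $\alpha$. Put the final slice at the end of inflation, where $\eps=1$. Then
$p\ge2$, so $b\le\frac12$. It follows that $c'\le\frac12$ always, and that
$c'\le\frac12-c$ once $N+u\ge2\alpha$. Hence $c\le\frac12\max(1,\alpha)$, and (c)
holds for large $N$.

The recursion \eqref{rec} is solved in terms of the Pochhammer symbol $(\alpha)_n$:
\begin{equation}
 b_n=\frac{(\alpha-1)_n}{3\,(3N)^n},\qquad
 c_n=\frac{(2\alpha)_n}{6\,(2N)^n}\sum_{i=0}^n
 \frac{(\alpha-1)_i}{(2\alpha)_i}\Big(\frac23\Big)^i
\end{equation}
We insert this in \eqref{reduce} and extend the sum to infinity. For every
$\sigma<3$ the result is:
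\begin{equation}\label{mono}
 W_n=-\frac{\xi^2}{3}\;{}_2F_1\big(\alpha-1,1;2\alpha;\tfrac23\big)\,
 \frac{(2\alpha)_n}{(2N)^n}+O\Big(\frac{n!}{(\sigma N)^n}\Big)
\end{equation}
The hypergeometric factor is $1/\sqrt3$ for the quadratic model $\alpha=\frac12$, and
$1$ for the quartic model $\alpha=1$. Euler's integral representation shows that it
is positive for all $\alpha>\frac12$. For tensor modes $\alpha-1$ is replaced by
$\alpha$, and the factor is always positive. The terms linear in $\eps$ and $\gamma$
grow at most like $(n-1)!/(2N)^n$, so the nonlinear terms exceed them by a factor of
order $n^{2\alpha}$ or more.

The plateau models have $\beta=-\sqrt{2\alpha}\,e^{-\vf/\sqrt{2\alpha}}$, so that
$\eps=\alpha/(N+u)^2$ and $\gamma=1/(N+u)$. The value $\alpha=\frac34$ gives the
class of the Starobinsky model. Here it is natural to count powers of $1/N$. Appendix
\ref{app:plateau} shows that for $\alpha=\frac34$ the term of order $N^{-n}$ in $W$
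is asymptotic to $-2S\xi^2(n-1)!/(2N)^n$, with a constant $S\ge4/27$. This series
diverges as well.

\subsection{The Choice of Reference Slice}

So far we have held $\xi=k/aH$ fixed. The high order computations \cite{AR,Giare}
instead use the slice $k\tau=-1$. This amounts to setting $\xi=1/\rho$ with
$\rho=-\tau aH$, and expanding $\rho$ in slow-roll as well. The two choices are
equivalent at any fixed order, but they behave differently at large order.

The function $\rho$ obeys $\rho'+(1-\eps)\rho=1$. For the monomial models its series
is $\sum_n(\alpha)_nN^{-n}$, which diverges faster than \eqref{mono}. Appendix
\ref{app:pivot} shows that the terms of the re-expanded scalar spectrum are:
\begin{equation}\label{pivot}
 W_n^{(k\tau=-1)}=(2\alpha+1)\,\frac{(\alpha)_{n-1}}{N^n}\,\big(1+O(1/n)\big)
\end{equation}
Up to powers of $n$, this is larger than \eqref{mono} by a factor $2^n$. The extra
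divergence belongs to the expansion of conformal time, and it cancels when the answer
is expressed on the slice $k=aH$.

\section{The Spectral Index from the Renormalization Group}\label{sec:RG}

\subsection{The Callan-Symanzik Equation}

With the final slice fixed, $W$ is a function of $\xi$ and of the field value $\vf$
on the reference slice. The spectrum \eqref{exact} does not depend on the choice of
that slice. Differentiating it with respect to $\ln a_*$ at fixed $k$ gives the exact
form of the Callan-Symanzik equation of \cite{LM}:
\begin{equation}\label{CS}
 \Big[\beta\,\partial_\vf-\big(1-\tfrac12\beta^2\big)\,\xi\partial_\xi\Big]W
 =\beta^2+2\gamma
\end{equation}
The spectral index is $n_s-1=\xi\partial_\xi W$, with terms
$\nu_n=\xi\partial_\xi W_n$. The asymptotic series on two nearby slices expand the
same spectrum, so \eqref{CS} also holds order by order:
\begin{equation}
 \nu_1=-\beta^2-2\gamma,\qquad
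 \nu_{n+1}=\tfrac12\beta^2\,\nu_n+\beta\,\partial_\vf W_n
\end{equation}
The first of these is \eqref{LMformula}.

\subsection{The Spectral Index Beyond All Orders}

Our estimates hold on a complex disc in $\xi$, so Cauchy's inequality allows us to
differentiate them at $\xi=1$. Under (a)--(c) with $d\ge d_0$, statement (I) gives,
on the slice $k=aH$ and for every $K\ge2$:
\begin{equation}\label{nsone}
 n_s=1-\beta^2-2\gamma+\sum_{n=2}^{K-1}\nu_n+O\Big(\frac{(K+1)!}{(2d)^K}\Big)
\end{equation}
Statement (II) gives the leading part of the remainder:
\begin{equation}\label{nstwo}
 n_s=1-\beta^2-2\gamma+\sum_{n=2}^{K-1}\nu_n
 -4\Big(c-\sum_{n=0}^{K-1}c_n\Big)+O\Big(\frac{(K+1)!}{(3d)^K}\Big)
\end{equation}
Here $c$ is the integral \eqref{cint} and the $c_n$ are given by \eqref{rec}. The
constants depend only on $M$. The errors are $O(d^{3/2}e^{-2d})$ for
$K=\lfloor2d\rfloor$ in \eqref{nsone}, and $O(d^{3/2}e^{-3d})$ for
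$K=\lfloor3d\rfloor$ in \eqref{nstwo}. Further derivatives give the corresponding
statements for the runnings. Since $\nu_n=-4c_n+O(n!/(3d)^n)$, the divergence results
\eqref{generic} and \eqref{mono} carry over to $n_s$, the latter with an extra factor
of two.

We close with a comment on the holographic reading of these formulae, which played no
part in their derivation. In quantum field theory, factorial growth of perturbation
theory is often tied to power corrections; this is the renormalon phenomenon
\cite{Beneke}. In \eqref{nstwo} the power correction is $k^2/(aH)^2$ evaluated where
slow-roll ends, and in a dual theory $aH$ at that time would be the ultraviolet
cut-off. The expansion around the fixed point signals this correction through its
divergence, and the integral $c$ supplies its coefficient.

\appendix

\section{The Plateau Model}\label{app:plateau}

To count powers of $1/N$ we replace \eqref{family} by the family $N\to N/\lambda$:
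\begin{equation}
 \eps_\lambda=\frac{\alpha\lambda^2}{(N+\lambda u)^2},\qquad
 \gamma_\lambda=\frac{\lambda}{N+\lambda u}
\end{equation}
It satisfies \eqref{window} with $d=qN$ for any $q<1$. The estimates of section
\ref{sec:fluct}, and hence \eqref{reduce}, therefore apply to this expansion. In this
appendix $b_n$ and $c_n$ denote the coefficients of $N^{-n}$. From \eqref{bc}:
\begin{equation}
 3b_n=(n-3)\,b_{n-1}+\alpha\,b_{n-2},\qquad
 2c_n=(n-1)\,c_{n-1}+2\alpha\,c_{n-2}+b_n
\end{equation}
for $n\ge1$, with $b_{-1}=c_{-1}=0$. Put $\tilde b_n=3^nb_n/(n-1)!$ and
$\tilde c_n=2^nc_n/(n-1)!$. For $n\ge3$:
\begin{align}
 \tilde b_n&=\frac{n-3}{n-1}\,\tilde b_{n-1}
 +\frac{3\alpha\,\tilde b_{n-2}}{(n-1)(n-2)}\\
 \tilde c_n&=\tilde c_{n-1}+\frac{4\alpha\,\tilde c_{n-2}}{(n-1)(n-2)}
 +\frac12\Big(\frac23\Big)^n\tilde b_n
\end{align}
Since $\sum n^{-2}$ converges, $\tilde b_n$ is bounded. Then $\tilde c_n$ is bounded
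too, and its increments are summable, so it has a limit $S$.

For $\alpha=\frac34$ the first terms are:
\begin{equation}
 b_0,\ldots,b_5=\tfrac13,\,-\tfrac29,\,\tfrac{17}{108},\,-\tfrac1{18},\,
 \tfrac1{48},\,0\qquad\quad
 c_0,\ldots,c_3=\tfrac16,\,-\tfrac19,\,\tfrac4{27},\,\tfrac1{27}
\end{equation}
By induction $b_n\ge0$ for $n\ge4$, and $c_n>0$ for $n\ge2$. So $\tilde c_n$
increases from $n=3$ on, and $S\ge\tilde c_3=4/27$. Equation \eqref{reduce} gives the
asymptotics stated in the text.

\section{Expansion on the Slice $k\tau=-1$}\label{app:pivot}

In the monomial models a term of order $n$ is proportional to $N^{-n}$, and we
suppress this factor. Let $r_n=(\alpha)_n$ be the coefficients of $\rho$, and write:
\begin{equation}
 W_j\big|_{\xi=1/\rho}=\sum_{i\ge0}w_{ji}\,(\rho-1)^i
\end{equation}
Statement (I) with $d=5N/6$, together with Cauchy's inequality in $\rho$, gives
$|w_{ji}|\le C^{i+1}j!\,(3/5)^j$. After enlarging $C$ this is at most
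$C^{i+1}(2/3)^jr_j$. We also have $w_{0i}=0$, and $w_{11}=2\alpha+1$ by \eqref{Wone}.

The sequence $r_n$ is log-convex, so $r_jr_{n-j}\le r_2r_{n-2}$ for $2\le j\le n-2$.
Hence $\sum_{j=1}^{n-1}r_jr_{n-j}\le Cr_{n-1}$. By induction on $i$, the coefficient
of order $n\ge i$ in $(\rho-1)^i$ is at most $C^{i-1}r_{n-i+1}$. For $i\ge2$ we have
$r_{n-i+1}\le r_{n-1}/(i-2)!$, so the sum over $i$ converges. The coefficient of
order $n\ge1$ in $\sum_iw_{ji}(\rho-1)^i$ is therefore:
\begin{equation}
 w_{j1}\,r_n+O\big((2/3)^j\,r_j\,r_{n-1}\big)
\end{equation}
Collecting all contributions of total order $n$, we find:
\begin{equation}
 W_n^{(k\tau=-1)}=w_{11}\,r_{n-1}+O(r_{n-2})
 +\sum_{j=2}^nO\big((2/3)^j\,r_j\,r_{n-j}\big)
\end{equation}
The last sum is $O(r_{n-2})$. This follows from log-convexity for $j\le n-2$, and
from the factor $(2/3)^j$ for the two remaining terms. Since
$r_{n-2}/r_{n-1}=O(1/n)$, we obtain \eqref{pivot}.

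\end{document}
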